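\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\FGS}{\mathrm{FGS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[theo]{Remark}

\begin{document}

\title[Band-limited symbols and operators of infinite order]{Band-limited symbols and the calculus of global pseudodifferential operators of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

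\begin{abstract}
We give a short proof of the theorem of Asensio and Jornet that reduces a global amplitude of infinite order to a symbol in the setting of Bj\"orck's class $\Sch_\omega$, and of their formulas for the transpose and the composition. The symbol is defined by one explicit integral. The proof needs neither ultradifferential operators nor Borel summation.
\end{abstract}

\maketitle

\section{Introduction}

Pseudodifferential operators on Gevrey classes go back to Boutet de Monvel and Kr\'ee~\cite{BK}. Zanghirati~\cite{Z} admitted symbols of infinite order, and Fern\'andez, Galbis and Jornet~\cite{FGJ} carried this calculus over to the Beurling classes of Braun, Meise and Taylor~\cite{BMT}. These theories are \emph{local}. A \emph{global} calculus of infinite order, modelled on that of Shubin~\cite{Sh}, was built by Prangoski~\cite{P} for classes given by weight sequences, and by Asensio and Jornet~\cite{AJ} for the class $\Sch_\omega$ of Bj\"orck~\cite{Bj}. For related global calculi see Cappiello and Toft~\cite{CT}, who study exact symbols with the short-time Fourier transform, and Coriasco and Tokoro~\cite{CoT}, who treat SG-symbols.

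The central result of \cite{AJ} is its Theorem~5.4. It says that the operator with amplitude $a(x,y,\xi)$ differs by an $\omega$-regularizing operator from one with a symbol
\[
p(x,\xi)\sim\sum_{j\ge0}\ \sum_{|\alpha|=j}\frac1{\alpha!}D_\xi^\alpha\partial_y^\alpha a(x,y,\xi)\big|_{y=x}.
\]
The rules for transposes and compositions follow from it. The proof in \cite{AJ} constructs ultradifferential operators from entire functions of prescribed growth, and sums the formal series by Borel's method along a diagonal sequence of cut-offs. It then estimates the kernel off the diagonal, and splits the kernel of the difference into three families of terms, each with its own estimate. Asensio~\cite{A} extends the calculus to other quantizations with the same tools.

Our purpose is to prove these results without that machinery. Put $X=(x,\xi)$, $\zeta=(u,w)$ and $c(X,w)=a(x,x+w,\xi)$, and let $\chi$ be a cut-off function equal to $1$ near the origin. We simply take
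\begin{equation}\label{eq:p}
p(X)=(2\pi)^{-2d}\int\Big(\int e^{i\zeta\cdot(X-Y)}\chi(\zeta)\,c(Y,w)\,d\zeta\Big)dY .
\end{equation}
Formally, the operator is a superposition of the shifts $f\mapsto e^{iu\cdot x}f(x+w)$, whose density is called the spreading function, and \eqref{eq:p} keeps only the small shifts. Integration by parts shows that the large shifts add up to a regularizing operator. Taylor's formula in $w$ gives the expansion of $p$. In both arguments we use the number of derivatives that minimizes the bound. Since $p$ is fixed beforehand, this number may depend on the point and on the seminorm being estimated, so no diagonal argument is needed.

The method gives somewhat more than \cite{AJ}. The remainder estimates hold for every order of truncation at every point, and the kernel estimate becomes a corollary. We also dispense with the auxiliary non-quasianalytic weight $\sigma$ satisfying $\omega(t^{1/\rho})=O(\sigma(t))$, which the proof in \cite{AJ} requires; for $\omega(t)=t^s$ it exists only if $s<\rho$. Finally, we correct the order of $p$ stated in \cite{AJ} when the amplitude has negative order (Remark~\ref{rem:order}).

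The individual devices are known. Estimating an exact symbol by a Taylor expansion on the Fourier side is H\"ormander's method \cite[Sections 7.6 and 18.1]{H}. Truncation at the least term is standard in analytic microlocal analysis~\cite{Sj}. Operators with compactly supported spreading function are familiar in time-frequency analysis; see~\cite{KP}. The passage to compositions by transposing twice follows \cite{Sh,Z,AJ}. We are not aware of an earlier use of \eqref{eq:p} in place of Borel summation.

Section~\ref{s:prel} collects the facts on weights and on $\Sch_\omega$, and Section~\ref{s:op} defines the operators. In Section~\ref{s:calc} we expand the function \eqref{eq:p}. In Section~\ref{s:comp} we estimate the kernel of the remainder, obtain the reduction theorem (Theorem~\ref{th:main}), and deduce the rules for transposes and compositions. No result of \cite{AJ} is used.

\section{Preliminaries}\label{s:prel}

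We write $D=-i\partial$, $\jb x=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. A number $0<\rho\le1$ is fixed throughout.

\begin{defin}
A weight function is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$, vanishing on $[0,1]$, such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\le L(\omega(t)+1)$ for some $L\ge1$ and all $t\ge0$;
\item[$(\beta)$] $\int_1^\infty\omega(t)t^{-2}\,dt<\infty$;
\item[$(\gamma)$] $\log t=o(\omega(t))$ as $t\to\infty$;
\item[$(\delta)$] $\varphi(s)=\omega(e^s)$ is convex.
\end{itemize}
\end{defin}

We fix such a weight and put $\omega(x)=\omega(|x|)$. By $(\alpha)$, we have $\omega(x+y)\le L(\omega(x)+\omega(y)+1)$ and $\omega(Bt)\le L_B(\omega(t)+1)$ for each $B\ge1$. By $(\beta)$, $\omega(t)=o(t)$. By $(\gamma)$, every polynomial is $O(e^{\omega})$.

Constants $C$ may depend on the fixed data and on the parameters $\lambda,n>0$, but never on points, multi-indices or summation indices. Constants $B\ge1$ and $\kappa>0$ are also \emph{independent of $\lambda$ and $n$}. All three may change from line to line.

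Let $\varphi^*(s)=\sup_{r\ge0}(rs-\varphi(r))$. For $\lambda>0$, $s\ge0$ and $t\ge1$ we set
\begin{equation}\label{eq:M}
M_\lambda(s)=e^{\lambda\varphi^*(s/\lambda)}=\sup_{\tau\ge1}\tau^se^{-\lambda\omega(\tau)},\qquad W_\lambda(s,t)=t^{-s}M_\lambda(s).
\end{equation}
The first three parts of the next lemma are standard; compare \cite{BMT,FGJ}.

\begin{lema}\label{l:M}
\begin{enumerate}
\item[(a)] $M_\lambda(s)$ is log-convex and increasing in $s$, decreasing in $\lambda$, and $M_\lambda(0)=1$. Moreover
\[
M_{2\lambda}(j+k)\le M_\lambda(j)M_\lambda(k)\le M_\lambda(j+k),
\]
and the same inequalities hold for $W_\lambda(\cdot,t)$.
\item[(b)] Given $\lambda$ and $B$, there are $\lambda'\ge\lambda$ and $C$ with $B^jM_{\lambda'}(j)\le CM_\lambda(j)$ and $j!\le CM_\lambda(j)$ for all $j\in\N_0$.
\item[(c)] There is $I=I_\lambda(t)\in\N_0$ such that the sequence $W_\lambda(j,t)$ is nonincreasing for $j\le I$ and nondecreasing for $j\ge I$, and
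\[
e^{-\lambda\omega(t)}\le W_\lambda(I,t)\le t\,e^{-\lambda\omega(t)}.
\]
\item[(d)] Given $\lambda$ and $B$, there are $\lambda'\ge\lambda$ and $C$ such that, for all $t\ge1$ and $I=I_\lambda(t)$,
\[
B^I\sum_{j=0}^I\binom Ij W_{\lambda'}(j,t)\,W_{\lambda'}(I-j,t)^\rho\le C\,t\,e^{-\rho\lambda\omega(t)}.
\]
\end{enumerate}
\end{lema}

\begin{proof}
(a) This follows from \eqref{eq:M}. The last inequality comes from log-convexity and $M_\lambda(0)=1$.

(b) Take $\lambda'=\lambda L_B$ with $L_B\ge1$. Then $B^j\tau^je^{-\lambda'\omega(\tau)}\le e^{\lambda'}(B\tau)^je^{-\lambda\omega(B\tau)}$. For the second bound, use $\lambda\omega(\tau)\le\tau/e+C$ and put $\tau=ej$ in \eqref{eq:M}.

(c) The sequence is log-convex, and it tends to infinity (put $\tau=2t$). So it has a minimum, with the stated monotonicity. Putting $\tau=t$ gives the lower bound. If $s\ge0$ is a subgradient of $\lambda\varphi$ at $\log t$, the supremum in \eqref{eq:M} is attained at $\tau=t$. Hence $W_\lambda(\lfloor s\rfloor,t)\le tW_\lambda(s,t)=te^{-\lambda\omega(t)}$.

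(d) Apply (b) with $(2B)^{1/\rho}$ in place of $B$. For $j\le I$ we have $W_\lambda(j,t)\le1$, hence $W_\lambda(j,t)\le W_\lambda(j,t)^\rho$. By (a), the $j$-th term, including the factor $B^I$, is then at most $C2^{-I}\binom IjW_\lambda(I,t)^\rho$. Now sum and use (c).
\end{proof}

By (b), a factor $B^j$ in front of $M_\lambda(j)$ or $M_\lambda(j)^\rho$ can be dropped from a bound that holds for every $\lambda$. We do this without comment, in particular after using Leibniz's rule.

\begin{defin}
$\Sch_\omega(\R^d)$ is the Fr\'echet space of all $f\in C^\infty(\R^d)$ such that
\[
|f|_\lambda:=\sup_{\gamma,x}\ e^{\lambda\omega(x)}|\partial^\gamma f(x)|/M_\lambda(|\gamma|)<\infty\qquad\text{for every }\lambda>0.
\]
\end{defin}

We quote two basic facts. First, this is Bj\"orck's space, and the Fourier transform is a topological automorphism of it (\cite{Bj}, \cite[Theorem 4.8]{BJO}; see \cite[Section 2]{AM} for this formulation). Second, it contains functions equal to $1$ near the origin and supported in any given ball centred there \cite[Section 2]{BMT}.

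\begin{lema}\label{l:S}
\begin{enumerate}
\item[(a)] $|\partial^\beta f|_\lambda\le M_\lambda(|\beta|)\,|f|_{2\lambda}$.
\item[(b)] Given $\lambda$ and $\kappa$, there are $\lambda'$ and $C$ such that $|gf|_\lambda\le CH|f|_{\lambda'}$ whenever $|\partial^\beta g|\le HM_{\lambda'}(|\beta|)e^{\kappa\omega}$ for all $\beta$.
\item[(c)] $\Sch_\omega(\R^{2d})$ is preserved by invertible linear changes of variables, and by any continuous linear operator on $\Sch_\omega(\R^d)$ acting in one of the two groups of variables.
\item[(d)] If $\Theta\in\Sch_\omega$ is supported in $|\zeta|\le1/2$, the functions $\zeta^\gamma\Theta(\zeta)$, with $\gamma$ arbitrary, form a bounded subset of $\Sch_\omega$.
\end{enumerate}
\end{lema}

\begin{proof}
Parts (a) and (b), and the changes of variables in (c), follow from Lemma~\ref{l:M}(a),(b) with Leibniz's rule and the chain rule. For the rest of (c), apply the operator to $\partial_w^\alpha F(\cdot,w)$ and use
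\[
|\partial_w^\alpha F(\cdot,w)|_\lambda\le M_\lambda(|\alpha|)e^{-\lambda\omega(w)}|F|_{2\lambda}.
\]
For (d), Cauchy's inequalities give $|\partial^\beta\zeta^\gamma|\le2^{|\beta|}\beta!\le CM_\lambda(|\beta|)$ on $|\zeta|\le1/2$.
\end{proof}

\section{Pseudodifferential operators}\label{s:op}

We write $X=(x,\xi)$ and $Z=(x,y,\xi)$. The following are the classes of \cite[Definitions 3.1 and 3.2]{AJ}.

\begin{defin}
Let $m\in\R$. A smooth function $p$ is a symbol in $\GS^{m,\omega}_\rho$ if, for every $\lambda>0$,
\[
|\partial^\gamma p(X)|\le C\,W_\lambda(|\gamma|,\jb X)^\rho\,e^{m(\omega(x)+\omega(\xi))}.
\]
A smooth function $a$ is an amplitude in $\GA^{m,\omega}_\rho$ if, for every $\lambda>0$,
\[
|\partial^\gamma a(Z)|\le C\,\jb{x-y}^{\rho|\gamma|}\,W_\lambda(|\gamma|,\jb Z)^\rho\,e^{m(\omega(x)+\omega(y)+\omega(\xi))}.
\]
\end{defin}

We have $\jb Z\le B\jb{x-y}\min\{\jb{(x,\xi)},\jb{(y,\xi)}\}$. So if $p$ and $q$ are symbols, then $p(x,\xi)$, $q(y,\pm\xi)$ and $p(x,\xi)q(y,\xi)$ are amplitudes.

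To an amplitude $a$ we attach the function $c(X,w)=a(x,x+w,\xi)$. By the chain rule, for every $\lambda$,
\begin{equation}\label{eq:c}
|\partial^\gamma c(X,w)|\le C\,M_\lambda(|\gamma|)^\rho\Big(\frac{\jb w}{\jb{(X,w)}}\Big)^{\rho|\gamma|}e^{\kappa\omega(X)+\kappa\omega(w)}.
\end{equation}
The quotient here is at most $1$.

Let $f\in\Sch_\omega(\R^d)$. Since $\jb{x-y}\le B\jb Z$, Lemma~\ref{l:S}(b) and the continuity of the Fourier transform give, for every $\lambda$,
\begin{equation}\label{eq:inner}
\Big|\int e^{-iy\cdot\xi}a(x,y,\xi)f(y)\,dy\Big|\le Ce^{\kappa\omega(x)-\lambda\omega(\xi)}.
\end{equation}
Thus the following iterated integral converges.

\begin{defin}
The operator with amplitude $a$ is
\[
\Op(a)f(x)=\int\Big(\int e^{i(x-y)\cdot\xi}a(x,y,\xi)f(y)\,dy\Big)d\xi.
\]
An operator is $\omega$-regularizing if it is an integral operator with kernel in $\Sch_\omega(\R^{2d})$.
\end{defin}

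For a symbol, $\Op(p)f(x)=\int e^{ix\cdot\xi}p(x,\xi)\widehat f(\xi)\,d\xi$. Regularizing operators are continuous on $\Sch_\omega(\R^d)$. By Lemma~\ref{l:S}(c), they remain regularizing when transposed, or when composed on the left with a continuous operator.

\begin{lema}\label{l:cont}
If $p$ is a symbol, then $\Op(p)$ is continuous on $\Sch_\omega(\R^d)$, and its transpose acts on $\Sch_\omega(\R^d)$ as the operator with amplitude $p(y,-\xi)$.
\end{lema}

\begin{proof}
We have
\[
\partial^\gamma\Op(p)f(x)=\sum_{\beta\le\gamma}\binom\gamma\beta\int e^{ix\cdot\xi}\,\partial_x^{\gamma-\beta}p(x,\xi)\,\widehat{\partial^\beta f}(\xi)\,d\xi.
\]
By Lemma~\ref{l:S}(a),(b) and the continuity of the Fourier transform, for every $\lambda$ there is $\lambda'$ such that each integral is at most $CM_\lambda(|\gamma-\beta|)M_\lambda(|\beta|)e^{(\kappa-\lambda)\omega(x)}|f|_{\lambda'}$. This proves continuity. Next,
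\[
\int g\,\Op(p)f\,dx=\int\widehat f(\xi)\Big(\int e^{ix\cdot\xi}p(x,\xi)g(x)\,dx\Big)d\xi.
\]
The inner integral is integrable in $\xi$ by \eqref{eq:inner}. Insert the definition of $\widehat f$, apply Fubini's theorem and replace $\xi$ by $-\xi$.
\end{proof}

\section{Symbolic calculus}\label{s:calc}

We recall the notion of expansion from \cite[Definitions 4.1 and 4.2]{AJ}, and then a stronger one that is easier to handle.

\begin{defin}
A formal sum $\sum p_j$ of smooth functions is in $\FGS^{m,\omega}_\rho$ if there is $R\ge1$ such that, for every $n\in\N$,
\[
|\partial^\gamma p_j(X)|\le C\,W_n(|\gamma|+j,\jb X)^\rho e^{m(\omega(x)+\omega(\xi))}\quad\text{when }\jb X\ge RM_n(j)^{1/j}
\]
(when $\jb X\ge R$, if $j=0$). A symbol $p\in\GS^{m,\omega}_\rho$ is equivalent to it, $p\sim\sum p_j$, if there is $R\ge1$ such that for every $n\in\N$ there is $N_n$ with
\[
\Big|\partial^\gamma\Big(p-\sum_{j<N}p_j\Big)(X)\Big|\le C\,W_n(|\gamma|+N,\jb X)^\rho e^{m(\omega(x)+\omega(\xi))}
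\]
when $N\ge N_n$ and $\jb X\ge RM_n(N)^{1/N}$.
\end{defin}

\begin{defin}
Let $\mu(X)=e^{m_1\omega(x)+m_2\omega(\xi)}$ with $m_1,m_2\in\R$. We write $p\approx_\mu\sum p_j$ if, for every $\lambda>0$,
\begin{equation}\label{eq:approx}
\Big|\partial^\gamma\Big(p-\sum_{j<N}p_j\Big)(X)\Big|\le C\,W_\lambda(|\gamma|+2N,\jb X)^\rho\mu(X)\quad\text{for all }N\ge0,\ \gamma,\ X.
\end{equation}
\end{defin}

Part (b) of the next lemma serves only to show that a formal sum determines at most one operator modulo regularizing ones.

\begin{lema}\label{l:equiv}
\begin{enumerate}
\item[(a)] If $p\approx_\mu\sum p_j$ and $m=\max\{m_1,m_2\}$, then $p\in\GS^{m,\omega}_\rho$, $\sum p_j\in\FGS^{m,\omega}_\rho$ and $p\sim\sum p_j$.
\item[(b)] If two symbols $p,p'$ are equivalent to the same formal sum, then $\Op(p-p')$ is $\omega$-regularizing.
\end{enumerate}
\end{lema}

\begin{proof}
Put $t=\jb X$.

(a) The case $N=0$ says that $p$ is a symbol. Subtracting the cases $N=j$ and $N=j+1$, and using $W_{2\lambda}(k+2,t)\le M_\lambda(2)W_\lambda(k,t)$, we get $|\partial^\gamma p_j|\le CW_\lambda(|\gamma|+2j,t)^\rho\mu$. Finally, $W_{2n}(|\gamma|+2j,t)\le W_n(|\gamma|+j,t)$ when $M_n(j)\le t^j$. So both definitions hold with $R=1$.

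(b) Take $N=I_n(t/R)$. Then $M_{2n}(N)\le M_n(N)\le(t/R)^N$. Also $N\to\infty$ as $t\to\infty$, because $(t/R)^{-N}\le W_n(N,t/R)\le te^{-n\omega(t/R)}$. Hence, for large $t$,
\[
|\partial^\gamma(p-p')(X)|\le CW_{2n}(|\gamma|+N,t)^\rho e^{\kappa\omega(t)}\le CM_n(|\gamma|)\,t\,e^{\kappa\omega(t)-\rho n\omega(t/R)}.
\]
For bounded $t$ the symbol estimates suffice. So $p-p'\in\Sch_\omega(\R^{2d})$, and by Lemma~\ref{l:S}(c) the kernel $\int e^{i(x-y)\cdot\xi}(p-p')(x,\xi)\,d\xi$ is in $\Sch_\omega(\R^{2d})$ too.
\end{proof}

\subsection{The symbol of an amplitude}

Fix $\chi\in\Sch_\omega(\R^{2d})$ supported in $|\zeta|\le1/2$ and equal to $1$ for $|\zeta|\le\delta$, where $0<\delta<1/2$. The letter $w$ denotes the second half of $\zeta=(u,w)\in\R^d\times\R^d$, so that $\zeta\cdot X=u\cdot x+w\cdot\xi$. Given an amplitude $a$ and a bounded continuous function $\theta$ on $\R^{2d}$, put
\[
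\Pi_\theta(X)=(2\pi)^{-2d}\int\theta(Y)\Big(\int e^{i\zeta\cdot(X-Y)}\chi(\zeta)c(Y,w)\,d\zeta\Big)dY .
\]
Thus the function $p$ of \eqref{eq:p} is $\Pi_1$.

By \eqref{eq:c} and Lemma~\ref{l:S}(b),(d), the functions $\zeta\mapsto e^{-\kappa\omega(Y)}\zeta^\gamma\chi(\zeta)c(Y,w)$ form a bounded subset of $\Sch_\omega(\R^{2d})$ as $\gamma$ and $Y$ vary. So do their Fourier transforms. Hence $\Pi_\theta$ is well defined and smooth, and for every $\lambda$, \emph{uniformly in $\gamma$} and $\theta$,
\begin{equation}\label{eq:Pi}
|\partial^\gamma\Pi_\theta(X)|\le C\int|\theta(Y)|\,e^{\kappa\omega(Y)-\lambda\omega(X-Y)}\,dY.
\end{equation}
If $\theta\in C_c^\infty$, Fubini's theorem gives
\begin{equation}\label{eq:S}
\widehat{\Pi_\theta}=\chi S_\theta,\qquad\text{where}\quad S_\theta(\zeta)=\int e^{-i\zeta\cdot Y}\theta(Y)c(Y,w)\,dY.
\end{equation}

The terms of the expansion are
\begin{equation}\label{eq:pj}
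p_j(X)=\sum_{|\alpha|=j}\frac1{\alpha!}D_\xi^\alpha\partial_y^\alpha a(x,y,\xi)\big|_{y=x}=\sum_{|\alpha|=j}\frac1{\alpha!}D_\xi^\alpha\partial_w^\alpha c(X,0).
\end{equation}
We say that $\mu(X)=e^{m_1\omega(x)+m_2\omega(\xi)}$ \emph{bounds $a$ on the diagonal} if, for every $\lambda$,
\begin{equation}\label{eq:diag}
|(\partial^\gamma c)(X,0)|\le C\,W_\lambda(|\gamma|,\jb X)^\rho\mu(X),\qquad\gamma\in\N_0^{3d}.
\end{equation}
For $a\in\GA^{m,\omega}_\rho$ this always holds with $\mu=e^{2m\omega(x)+m\omega(\xi)}$.

\begin{prop}\label{p:exp}
If $\mu$ bounds the amplitude $a$ on the diagonal, then the function \eqref{eq:p} satisfies $p\approx_\mu\sum p_j$.
\end{prop}

\begin{proof}
Fix $\lambda$, $X$ and $\gamma$. Put $t=\jb X$ and $I=I_\lambda(t)$. Let $J$ be the least integer $J\ge0$ with $|\gamma|+2J\ge I$; note that $J\le I$. In the first two steps we show that
\begin{equation}\label{eq:least}
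\Big|\partial^\gamma\Big(p-\sum_{j<J}p_j\Big)(X)\Big|\le Ce^{(\kappa-\rho\lambda)\omega(t)}.
\end{equation}

\smallskip
\emph{First step: localization.} With $X$ kept fixed, let $\theta(Y)=\chi((Y-X)/t)$. On $\supp(1-\theta)$ we have $|Y-X|\ge\delta t$, hence $\omega(t)+\omega(Y)\le B(\omega(X-Y)+1)$. So \eqref{eq:Pi}, with a large parameter, gives $|\partial^\gamma\Pi_{1-\theta}(X)|\le Ce^{-\lambda\omega(t)}$. We may therefore replace $p$ by $\Pi_\theta$ in \eqref{eq:least}.

Put $g(Y,v)=\theta(Y)c(Y,v)$ for $|v|\le1$. On $\supp\theta$ we have $t/2\le\jb Y\le3t/2$, so for every $\lambda'$,
\[
|\partial^\beta\theta|\le CW_{\lambda'}(|\beta|,t),\qquad|\partial^\beta c|\le CW_{\lambda'}(|\beta|,t)^\rho e^{\kappa\omega(t)}
\]
there. By Lemma~\ref{l:M}(a), these bounds persist if $\theta$ and $c$ are replaced by derivatives of order at most $2d+1$. Leibniz's rule and Lemma~\ref{l:M}(d) now show that every derivative of $g$ of order between $I$ and $I+2d+1$ is at most $C(\delta/\sqrt{2d})^Ie^{(\kappa-\rho\lambda)\omega(t)}$. Let
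\[
G_\alpha(\zeta,v)=\int e^{-i\zeta\cdot Y}\partial_v^\alpha g(Y,v)\,dY,\qquad|\alpha|\le I.
\]
Choose $l$ with $|\zeta|\le\sqrt{2d}\,|\zeta_l|$, and integrate by parts in $Y_l$, either $I-|\alpha|$ or $I-|\alpha|+2d+1$ times. As $\supp\theta$ has volume at most $Ct^{2d}\le Ce^{\omega(t)}$, we obtain
\begin{equation}\label{eq:G}
|\zeta|^{I-|\alpha|}\,|G_\alpha(\zeta,v)|\le C\delta^I\jb\zeta^{-2d-1}e^{(\kappa-\rho\lambda)\omega(t)}.
\end{equation}

\smallskip
\emph{Second step: Taylor's formula.} The function $T(\zeta)=\sum_{|\alpha|<J}w^\alpha G_\alpha(\zeta,0)/\alpha!$ is the Fourier transform of $\sum_{|\alpha|<J}D_\xi^\alpha\partial_v^\alpha g(\cdot,0)/\alpha!$, which equals $\sum_{j<J}p_j$ near $X$. By \eqref{eq:S},
\[
\partial^\gamma\Big(\Pi_\theta-\sum_{j<J}p_j\Big)(X)=(2\pi)^{-2d}\int e^{i\zeta\cdot X}(i\zeta)^\gamma\big[\chi\,(S_\theta-T)-(1-\chi)\,T\big](\zeta)\,d\zeta.
\]
On $\supp\chi$ we have $|\zeta|\le1$ and $S_\theta(\zeta)=G_0(\zeta,w)$. Since $|\gamma|+J\ge I-J$, Taylor's formula in $v$ gives
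\[
|\zeta^\gamma(S_\theta-T)(\zeta)|\le\sum_{|\alpha|=J}\frac{|\zeta|^{I-|\alpha|}}{\alpha!}\sup_{|v|\le1}|G_\alpha(\zeta,v)|.
\]
On $\supp(1-\chi)$ we have $|\zeta|\ge\delta$. Since $|\gamma|+|\alpha|<I-|\alpha|$ for $|\alpha|<J$,
\[
|\zeta^\gamma T(\zeta)|\le\delta^{-I}\sum_{|\alpha|<J}\frac{|\zeta|^{I-|\alpha|}}{\alpha!}\,|G_\alpha(\zeta,0)|.
\]
Now \eqref{eq:G} and $\sum_\alpha1/\alpha!=e^d$ prove \eqref{eq:least}.

\smallskip
\emph{Third step: passing from $J$ to any $N$.} By \eqref{eq:pj} and \eqref{eq:diag},
\[
|\partial^\gamma p_j(X)|\le C\frac{d^j}{j!}W_\lambda(|\gamma|+2j,t)^\rho\mu(X).
\]
If $N\le j<J$, then $|\gamma|+2N\le|\gamma|+2j<I$. If $J\le j<N$, then $I\le|\gamma|+2j<|\gamma|+2N$. In both cases $W_\lambda(|\gamma|+2j,t)\le W_\lambda(|\gamma|+2N,t)$ by Lemma~\ref{l:M}(c). Summing over these $j$ and adding \eqref{eq:least}, we get
\[
\Big|\partial^\gamma\Big(p-\sum_{j<N}p_j\Big)(X)\Big|\le CW_\lambda(|\gamma|+2N,t)^\rho\mu(X)+Ce^{(\kappa-\rho\lambda)\omega(t)}.
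\]
Given $n$, choose $\lambda$ with $\rho\lambda\ge\rho n+\kappa+|m_1|+|m_2|$. Then $W_\lambda\le W_n$, and by Lemma~\ref{l:M}(c) the last term is at most $Ce^{-\rho n\omega(t)}\mu(X)\le CW_n(|\gamma|+2N,t)^\rho\mu(X)$. This is \eqref{eq:approx} with parameter $n$.
\end{proof}

\section{Transposes and compositions of operators}\label{s:comp}

\subsection{The kernel of the remainder}

\begin{prop}\label{p:reg}
If $a$ is an amplitude and $p$ is the symbol \eqref{eq:p}, then $\Op(a)-\Op(p)$ is $\omega$-regularizing.
\end{prop}

\begin{proof}
Let $\theta_0=\chi$ and $\theta_k(Y)=\chi(2^{-k}Y)-\chi(2^{1-k}Y)$ for $k\ge1$.

\smallskip
\emph{First step: the series $F=\sum_k(1-\chi)S_{\theta_k}$ converges in $\Sch_\omega(\R^{2d})$.} Let $|\zeta|\ge\delta$, $t=2^k$ and $\tau=\max\{t,|\zeta|\}$. We have $\theta_k=\Theta(\cdot/t)$, where $\Theta$ is $\chi$ or $\chi-\chi(2\,\cdot)$. The functions $\Theta_\beta(Y)=Y^\beta\Theta(Y)$ are bounded in $\Sch_\omega$ by Lemma~\ref{l:S}(d). Differentiating \eqref{eq:S}, we find
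\[
|\partial^\gamma S_{\theta_k}(\zeta)|\le2^{|\gamma|}\max_{|\alpha|+|\beta|=|\gamma|}t^{|\beta|}|E_{\alpha\beta}|,\qquad
E_{\alpha\beta}=\int e^{-i\zeta\cdot Y}\Theta_\beta(Y/t)\,\partial_w^\alpha c(Y,w)\,dY.
\]
Choose $l$ with $|\zeta_l|$ maximal, so that $\jb\zeta\le B|\zeta_l|$. On $\supp\theta_k$ we have $t/B\le\jb Y\le2t$. Considering the cases $\tau=t$ and $\tau=|\zeta|$ separately, we see that
\[
\frac1{|\zeta_l|}\cdot\frac1t\le\frac B\tau,\qquad\frac1{|\zeta_l|}\Big(\frac{\jb w}{\jb{(Y,w)}}\Big)^\rho\le\frac B{\tau^\rho}.
\]
Integrate by parts $I=I_\lambda(\tau)$ times in $Y_l$. The two quantities just estimated are what we gain from a derivative on $\Theta_\beta(Y/t)$ and, by \eqref{eq:c}, from a derivative on $c$. So Lemma~\ref{l:M}(a),(d) gives, for a suitable $\lambda'\ge\lambda$,
\begin{align*}
|E_{\alpha\beta}|&\le Ct^{2d}e^{\kappa\omega(\tau)}M_{\lambda'}(|\alpha|)\,B^I\sum_{j=0}^I\binom IjW_{\lambda'}(j,\tau)W_{\lambda'}(I-j,\tau)^\rho\\
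&\le CM_\lambda(|\alpha|)\,e^{(\kappa-\rho\lambda)\omega(\tau)}.
\end{align*}
Given $n$, we have $t^{|\beta|}\le M_n(|\beta|)e^{n\omega(\tau)}$. Taking $\lambda$ large, we conclude that
\[
|\partial^\gamma S_{\theta_k}(\zeta)|\le C2^{|\gamma|}M_n(|\gamma|)e^{-(n+1)\omega(\tau)}\le C2^{-k}\,2^{|\gamma|}M_n(|\gamma|)e^{-n\omega(\zeta)}
\]
for $|\zeta|\ge\delta$. By Leibniz's rule, $|(1-\chi)S_{\theta_k}|_n\le C2^{-k}$ for every $n$, and the series converges.

\smallskip
\emph{Second step: the kernel.} Let $f\in\Sch_\omega(\R^d)$ and $\theta\in C_c^\infty(\R^{2d})$, and write $\theta a$ for $\theta(x,\xi)a(x,y,\xi)$. Substitute $y=x+w$ in the integral defining $\Op$. Fubini's theorem, Fourier inversion in $x$ and \eqref{eq:S} give
\begin{align}
\Op(\theta a)f(x)&=(2\pi)^{-d}\int\Big(\int e^{iu\cdot x}S_\theta(u,w)\,du\Big)f(x+w)\,dw,\label{eq:A}\\
\Op(\Pi_\theta)f(x)&=(2\pi)^{-d}\int\Big(\int e^{iu\cdot x}(\chi S_\theta)(u,w)\,du\Big)f(x+w)\,dw.\label{eq:P}
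\end{align}
Take $\theta=\theta_0+\dots+\theta_k=\chi(2^{-k}\cdot)$ and let $k\to\infty$. By \eqref{eq:Pi}, $\Pi_\theta\to p$ pointwise and $|\Pi_\theta|\le Ce^{\kappa\omega}$. By this, \eqref{eq:inner} and dominated convergence, the left-hand sides of \eqref{eq:A} and \eqref{eq:P} tend to $\Op(a)f(x)$ and $\Op(p)f(x)$. By the first step, the difference of the right-hand sides tends to $\int K(x,y)f(y)\,dy$, where
\[
K(x,y)=(2\pi)^{-d}\int e^{iu\cdot x}F(u,y-x)\,du.
\]
Lemma~\ref{l:S}(c) shows that $K\in\Sch_\omega(\R^{2d})$.
\end{proof}

The kernel estimate of \cite[Theorem 5.2]{AJ} is now a by-product.

\begin{cor}
For each amplitude $a$ and each $\varepsilon>0$, the kernel of $\Op(a)$ agrees on $\{|x-y|>\varepsilon\}$ with a function in $\Sch_\omega(\R^{2d})$.
\end{cor}

\begin{proof}
Choose $\chi$ supported in $|\zeta|\le\varepsilon$. If $\dist(x,\supp f)>\varepsilon$, then \eqref{eq:P} vanishes, and so does its limit $\Op(p)f(x)$. Hence $\Op(a)f(x)=\int K(x,y)f(y)\,dy$.
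\end{proof}

\subsection{Reduction to a symbol, transposition and composition}

The following theorem contains \cite[Theorem 5.4]{AJ}.

\begin{theo}\label{th:main}
Let $a\in\GA^{m,\omega}_\rho$, and put $m'=2m$ if $m\ge0$ and $m'=m$ if $m<0$. Then $\Op(a)$ is continuous on $\Sch_\omega(\R^d)$, and there are a symbol $p\in\GS^{m',\omega}_\rho$ and an $\omega$-regularizing operator $\widetilde R$ such that $\Op(a)=\Op(p)+\widetilde R$ and
\[
p\sim\sum_{j\ge0}p_j=\sum_{j\ge0}\ \sum_{|\alpha|=j}\frac1{\alpha!}D_\xi^\alpha\partial_y^\alpha a(x,y,\xi)\big|_{y=x}\quad\text{in }\FGS^{m',\omega}_\rho.
\]
Moreover, $p\approx_\mu\sum p_j$ for every $\mu$ that bounds $a$ on the diagonal.
\end{theo}

\begin{proof}
Define $p$ by \eqref{eq:p}. Proposition~\ref{p:exp} gives the last assertion. Taking $\mu=e^{2m\omega(x)+m\omega(\xi)}$ in Lemma~\ref{l:equiv}(a) gives the order of $p$ and the equivalence. Proposition~\ref{p:reg} and Lemma~\ref{l:cont} give the rest.
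\end{proof}

\begin{nota}\label{rem:order}
In \cite{AJ} the order is stated as $2m$ for all real $m$. This cannot hold for $m<0$. Take $\rho=1$, $\omega(t)=\max\{\sqrt t-1,0\}$, and a cut-off $\psi\in\Sch_\omega(\R^{3d})$ supported in the unit ball and equal to $1$ near $0$. Put $Z_k=(0,0,4^ke_1)$ and
\[
a(Z)=\sum_{k\ge1}e^{\frac32m2^k}\,\psi\big((Z-Z_k)/(\varepsilon4^k)\big).
\]
For small $\varepsilon$ the supports of the terms are disjoint, and $\omega(x)+\omega(y)+\omega(\xi)\le\frac32\,2^k$ on the $k$-th one. So $a\in\GA^{m,\omega}_1$. But $p_0(0,4^ke_1)=e^{\frac32m2^k}$ is not $O(e^{2m\omega(4^k)})$, so $\sum p_j\notin\FGS^{2m,\omega}_1$.
\end{nota}

We finish with \cite[Proposition 5.5 and Theorem 5.7]{AJ}. Write $\mu_m=e^{m(\omega(x)+\omega(\xi))}$ and $\Lambda=\sum_{l=1}^d\partial_{\xi_l}D_{x_l}$, so that $\Lambda^j/j!=\sum_{|\alpha|=j}\partial_\xi^\alpha D_x^\alpha/\alpha!$. By Lemma~\ref{l:equiv}, the expansions below are also equivalences in the sense of \cite{AJ}, and any symbol equivalent to the same formal sum gives the same operator modulo regularizing ones.

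\begin{prop}\label{p:tr}
If $q\in\GS^{m,\omega}_\rho$, there is $q'\in\GS^{m,\omega}_\rho$ such that $\Op(q)^t-\Op(q')$ is $\omega$-regularizing and $q'\approx_{\mu_m}\sum_j\Lambda^j\big(q(x,-\xi)\big)/j!$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:cont}, $\Op(q)^t$ has amplitude $q(y,-\xi)$, which $\mu_m$ bounds on the diagonal. Apply Theorem~\ref{th:main}.
\end{proof}

\begin{theo}
If $p\in\GS^{m_1,\omega}_\rho$ and $q\in\GS^{m_2,\omega}_\rho$, there is $r\in\GS^{m_1+m_2,\omega}_\rho$ such that $\Op(p)\Op(q)-(2\pi)^d\Op(r)$ is $\omega$-regularizing and
\[
r\approx_{\mu_{m_1+m_2}}\sum_{j\ge0}r_j,\qquad r_j=\sum_{|\beta|=j}\frac1{\beta!}\,\partial_\xi^\beta p\,D_x^\beta q.
\]
\end{theo}

\begin{proof}
Let $q'$ be as in Proposition~\ref{p:tr}, and put $b(x,\xi)=q'(x,-\xi)$. Then $b\approx_{\mu_{m_2}}\sum_j(-\Lambda)^jq/j!$. Transposing once more, we see from Lemma~\ref{l:cont} that $\Op(q)$ differs by a regularizing operator from the operator $Q$ with amplitude $b(y,\xi)$. Hence $\Op(p)\Op(q)-\Op(p)Q$ is regularizing.

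By \eqref{eq:inner} and Fourier inversion, $\widehat{Qf}(\xi)=(2\pi)^d\int e^{-iy\cdot\xi}b(y,\xi)f(y)\,dy$. So $\Op(p)Q$ has amplitude $(2\pi)^dp(x,\xi)b(y,\xi)$. The amplitude $p(x,\xi)b(y,\xi)$ is bounded by $\mu_{m_1+m_2}$ on the diagonal. Theorem~\ref{th:main} and Leibniz's rule give a symbol $r$ such that $\Op(p)Q-(2\pi)^d\Op(r)$ is regularizing and
\[
r\approx_{\mu_{m_1+m_2}}\sum_js_j,\qquad s_j=\sum_{|\beta|+k=j}\frac1{\beta!\,k!}\,\partial_\xi^\beta p\,D_x^\beta\Lambda^kb.
\]

It remains to compare $s_j$ with $r_j$. Put $b_N=b-\sum_{j<N}(-\Lambda)^jq/j!$. The formal identity $e^\Lambda e^{-\Lambda}=1$ gives
\[
\sum_{k<N}\frac{\Lambda^kb}{k!}-q=\sum_{k<N}\frac{\Lambda^kb_{N-k}}{k!},\qquad N\ge1.
\]
Using this with $N-|\beta|$ in place of $N$, we obtain
\[
\sum_{j<N}(s_j-r_j)=\sum_{|\beta|+k<N}\frac1{\beta!\,k!}\,\partial_\xi^\beta p\,D_x^\beta\Lambda^kb_{N-|\beta|-k}.
\]
We have $2|\beta|+2k+2(N-|\beta|-k)=2N$. So, by \eqref{eq:approx} for $b$ and Lemma~\ref{l:M}(a), the derivative $\partial^\gamma$ of the general term is at most
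\[
C\,2^{|\gamma|}\frac{d^k}{\beta!\,k!}\,W_\lambda(|\gamma|+2N,\jb X)^\rho\mu_{m_1+m_2}(X).
\]
Since $\sum_{\beta,k}d^k/(\beta!\,k!)=e^{2d}$, it follows that $r\approx_{\mu_{m_1+m_2}}\sum r_j$.
\end{proof}

\end{document}
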